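\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\usepackage{braket}

\begin{document}

\title{Axial sum rule and pion decays of Roper resonance in the holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the pion transitions of radially excited baryons in the Sakai-Sugimoto model without specifying the potential that stabilizes the instanton.
Within the collective quantization, we prove that the sum $\sum_n(M_{N_n}-M_N)(g_A^{NN_n}/g_A^{NN})^2$ over the $1/2^+$ excitations lies between $4/13$ and $1/3$ of $M_\Delta-M_N$, for every potential that places the $\Delta$ below the Roper resonance $N^*$.
Both constants are optimal.
Three masses therefore bound the Roper coupling, $(g_A^{NN^*}/g_A^{NN})^2<(M_\Delta-M_N)/[3(M_{N^*}-M_N)]$, and the known ratio $1:2.08$ is the value for one particular potential.
The relation is traced to Weinberg's isospin-two superconvergence condition, which the instanton satisfies identically at large 't~Hooft coupling.
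We also give the couplings of the whole radial and rotational tower in closed form.
They enhance $N^*\to\Delta\pi$, and reduce the ratio of the $N\pi$ and $\Delta\pi$ widths of $\Delta(1600)$ from its large-$N_c$ value $2.9$ to $0.14$, within the experimental range.
\end{abstract}

\maketitle

%====================================================
\section{\label{intro}Introduction}
%====================================================

More than sixty years after its discovery~\cite{Roper}, the structure of the Roper resonance $N^*(1440)$ is still under discussion~\cite{Burkert,Strakovsky,Wu}.
It is lighter than the simple quark model expects, and its large pion decay width is not reproduced there at the leading order of the non-relativistic expansion~\cite{Arifi}.
An old alternative regards it as a breathing vibration of the nucleon~\cite{Brown,Kaulfuss}.
To test this picture one needs relations among observables that do not depend on the force restoring the nucleon size.

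The Sakai-Sugimoto model~\cite{SS1,SS2} gives a concrete realization of the breathing picture.
A baryon is an instanton of a five-dimensional gauge theory, and the Roper resonance is the first excitation of its size~\cite{HSSY}.
With the currents of Hashimoto, Sakai and Sugimoto~\cite{HSS}, Fujii and Hosaka~\cite{FH} obtained
\begin{equation}
R\equiv\left|\frac{g_A^{NN^*}}{g_A^{NN}}\right|
=\left(1+2\sqrt{1+\frac{N_c^2}{5}}\right)^{-1/2},
\label{FHratio}
\end{equation}
which is $1/2.08$ for $N_c=3$.
The method was later applied to the electromagnetic transition~\cite{FIH} and to $N(1535)$~\cite{IFH}, and the size oscillation has been studied numerically in the curved background~\cite{Hori}.

Equation~(\ref{FHratio}) has no adjustable parameter, but it does depend on the model.
It uses the wave functions of a potential $\alpha\rho^2+\beta/\rho^2$ for the size $\rho$, and the number $N_c^2/5$ is the strength of the Coulomb repulsion in that potential.
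Any change of the stabilizing forces changes the result.

Relations of another kind follow from the large-$N_c$ spin-flavor symmetry~\cite{CC}, from dispersive sum rules at large $N_c$~\cite{Broniowski}, and from the algebraic realization of chiral symmetry~\cite{GH,Weinberg}.
The closest to our purpose is the work of Beane and van Kolck~\cite{BvK}.
They connected the Roper coupling with the masses by assuming that $N$, $\Delta$ and $N^*$ fill one reducible chiral representation.

In this paper we replace Eq.~(\ref{FHratio}) by a relation that holds for an arbitrary potential.
It is a two-sided bound on an energy-weighted sum of axial couplings, which involves only baryon masses and fixes the sum to $\pm4\,\%$.
It needs no expansion of the collective Hamiltonian in $1/N_c$ and no assumption on chiral multiplets.
We also identify the property of the instanton behind it, and extend the calculation of Ref.~\cite{FH} to all radial and rotational states.

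Section~\ref{coupling} collects the Hamiltonian and the pion coupling.
In section~\ref{sumrule} we prove the bounds, show that they are optimal, and relate them to superconvergence.
Section~\ref{decay} gives the couplings and widths and compares them with the data.
The range of validity is discussed in section~\ref{summary}.

%====================================================
\section{\label{coupling}Pion coupling}
%====================================================

\subsection{Collective quantization}

We use the unit $M_{KK}=1$ and the notation
\begin{equation}
\kappa=\frac{\lambda N_c}{216\pi^3},\quad M_0=8\pi^2\kappa,\quad f_\pi^2=\frac{4\kappa}{\pi},
\end{equation}
where $\lambda$ is the 't~Hooft coupling.
The instanton has a position $(\vec X,Z)$, a size $\rho$ and an orientation $\bm a=a_4+ia_b\tau^b\in SU(2)$.
With $y_I=\rho a_I$, the Hamiltonian of a baryon at rest is, at large $\lambda$~\cite{HSSY},
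\begin{equation}
H=-\frac{1}{4M_0}\sum_{I=1}^4\frac{\partial^2}{\partial y_I^2}
-\frac{1}{2M_0}\frac{\partial^2}{\partial Z^2}+U(\rho,Z).
\label{H}
\end{equation}
The kinetic term is fixed by the Yang-Mills theory in flat space.
The curvature and the Chern-Simons term enter through the potential, whose leading form is
\begin{equation}
U_0=M_0+\frac{M_0}{6}\rho^2+\frac{N_c^2}{5M_0\rho^2}+\frac{M_0}{3}Z^2 .
\label{U0}
\end{equation}

We keep the kinetic term and leave $U$ arbitrary.
We require only that it be even in $Z$, bounded below and continuous for $\rho>0$, and that it tend to infinity at large $\rho^2+Z^2$.
The spectrum is then discrete and the eigenfunctions decay exponentially.
The potential need not separate, and in what follows $Z$ may equally stand for several coordinates without spin and isospin.

The baryons have $I=J=l/2$ with odd $l$.
After the orientation is removed, the wave functions of all $l$ belong to one Hilbert space with the measure $\rho^3d\rho\,dZ$.
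The Hamiltonians $H_l$ on this space differ only by the centrifugal term $l(l+2)/(4M_0\rho^2)$, so that
\begin{equation}
H_3=H_1+\frac{3}{M_0\rho^2}.
\label{H3}
\end{equation}
We work with the positive parity states, which are even in $Z$.
The normalized eigenfunctions of $H_1$ and $H_3$ are written as $\ket{N_n}$ and $\ket{\Delta_n}$ in order of increasing mass, with $N=N_0$, $N^*=N_1$, $\Delta=\Delta_0$ and $\Delta^*=\Delta_1$.
We define
\begin{align}
\omega_n&=M_{N_n}-M_N, & \omega&=\omega_1,\notag\\
\delta&=M_\Delta-M_N, & x&=\delta/\omega .
\end{align}
A bracket $\braket{\cdots}$ without states is the expectation value in $\ket N$.

\subsection{The asymptotic pion field}

The pion is the mode $A_z=\Pi(x)\phi_0(z)$, where $\phi_0=1/(\sqrt{\kappa\pi}\,k(z))$, $k(z)=1+z^2$ and $\Pi=\Pi^a\tau^a/2$.
The projection of the asymptotic solution, Eq.~(2.85) of Ref.~\cite{HSS}, on this mode is
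\begin{align}
\Pi^a&=d^{ai}\,\partial_i\frac{-1}{4\pi|\vec x-\vec X|},\qquad
d^{ai}=\frac{M_0}{\pi f_\pi}\frac{\rho^2}{k(Z)}D^{ai},\notag\\
D^{ai}&=\tfrac12{\rm tr}\left(\tau^a\bm a\tau^i\bm a^{-1}\right).
\end{align}
This is the field of a point dipole with the interaction
\begin{equation}
L_{\rm int}=d^{ai}\,\partial_i\Pi^a(t,\vec X).
\label{Lint}
\end{equation}
The dipole strength is determined by matching to the instanton at distances $\xi$ with $\rho\ll\xi\ll1$.
Retardation is negligible there for frequencies of order one.
Hence Eq.~(\ref{Lint}) also describes the emission of real pions at the leading order in $1/\lambda$, where recoil and the terms containing $\dot Z$ are dropped.

The spread of $Z$ vanishes at large $\lambda$, and we set $k(Z)=1$.
For a separable potential one may instead keep $k(Z)$ and stay in the lowest level of $Z$, since $\braket{1/k(Z)}$ then cancels in all ratios.

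Between spin $1/2$ states $D^{ai}$ equals $-\tau^a\sigma^i/3$~\cite{ANW}.
The Goldberger-Treiman relation then gives
\begin{equation}
g_A^{NN_n}=\frac{2M_0}{3\pi}\braket{N_n|\rho^2|N},
\label{gA}
\end{equation}
in agreement with the axial current of Refs.~\cite{HSS,FH}.
We measure every transition in units of the nucleon coupling $g_A\equiv g_A^{NN}$,
\begin{equation}
r_{B'B}=\frac{\braket{B'|\rho^2|B}}{\braket{\rho^2}},\qquad
R_n=r_{N_nN}=\frac{g_A^{NN_n}}{g_A},
\end{equation}
and choose the phase so that $R_1=R$.

%====================================================
\section{\label{sumrule}Axial sum rule}
%====================================================

\subsection{\label{bounds}Bounds from the baryon masses}

Let us consider the energy-weighted sum
\begin{equation}
S=\sum_{n\ge1}\omega_nR_n^2 .
\end{equation}
For a real function $f(\rho)$ one has $[f,[H_1,f]]=f'^2/(2M_0)$, whatever the potential.
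Its nucleon expectation value gives
\begin{equation}
\braket{f\,(H_1-M_N)\,f}=\frac{\braket{f'^2}}{4M_0}.
\label{identity}
\end{equation}
Taking $f=\rho^2$ and inserting the states $\ket{N_n}$, we find
\begin{equation}
S=\frac{1}{M_0\braket{\rho^2}} .
\label{EWSR}
\end{equation}
This is the monopole sum rule familiar in nuclear physics~\cite{Bohigas}.
Our task is to eliminate the model quantity $M_0\braket{\rho^2}$ in favor of the masses.

For one direction we use $\rho\ket N$ as a trial function for the $\Delta$, in the manner of Bertlmann and Martin~\cite{BM}.
Equations~(\ref{H3}) and (\ref{identity}) give
\begin{equation}
\delta\braket{\rho^2}\le\braket{\rho\,(H_3-M_N)\,\rho}
=\frac{1}{4M_0}+\frac{3}{M_0}=\frac{13}{4M_0}.
\label{lower}
\end{equation}

The other direction needs a lower bound on $M_\Delta$, which a trial function cannot provide.
Here we use the observed ordering $M_\Delta<M_{N^*}$, that is, $\delta<\omega$.
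Let $c=|\braket{N|\Delta}|\le1$ be the overlap of the two wave functions.
The part of $\ket\Delta$ orthogonal to $\ket N$ costs at least the energy $\omega$ in $H_1$, which is Eckart's inequality~\cite{Eckart},
\begin{equation}
\braket{\Delta|(H_1-M_N)|\Delta}\ge\omega(1-c^2).
\end{equation}
The Cauchy-Schwarz inequality for $\rho\ket N$ and $\rho^{-1}\ket\Delta$ reads
\begin{equation}
c^2\le\braket{\rho^2}\braket{\Delta|\rho^{-2}|\Delta}.
\label{CS}
\end{equation}
Using both in the expectation value of Eq.~(\ref{H3}) in $\ket\Delta$, we obtain
\begin{equation}
\delta\ \ge\ (1-c^2)\,\omega+c^2\,\frac{3}{M_0\braket{\rho^2}} .
\label{average}
\end{equation}
The right hand side is a weighted average of $\omega$ and $3S$.
If $c<1$, the first of these has a positive weight and exceeds $\delta$, so the second must be smaller than $\delta$.
If $c=1$, the inequality (\ref{CS}) is strict because $\rho\ket N$ and $\rho^{-1}\ket N$ are not proportional, and again $3S<\delta$.
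The unknown overlap has dropped out.

Together with Eqs.~(\ref{EWSR}) and (\ref{lower}), this proves our main result:
\begin{equation}
\boxed{\ \frac{4}{13}\le
\sum_{n\ge1}\frac{M_{N_n}-M_N}{M_\Delta-M_N}
\left(\frac{g_A^{NN_n}}{g_A^{NN}}\right)^2<\frac13\ }
\label{main}
\end{equation}
for every potential with $M_\Delta<M_{N^*}$.
Since no term is negative, the Roper resonance alone obeys
\begin{equation}
\left|\frac{g_A^{NN^*}}{g_A^{NN}}\right|
<\sqrt{\frac{M_\Delta-M_N}{3(M_{N^*}-M_N)}} .
\label{Rbound}
\end{equation}
These relations contain none of $\lambda$, $M_{KK}$ and $N_c$.

The $\Delta$ states are constrained as well.
Expanding $\rho^2\ket N$ in the $\ket{\Delta_n}$ and using Eqs.~(\ref{H3}) and (\ref{identity}), we have
\begin{align}
\sum_{n\ge0}(M_{\Delta_n}-M_N)\,r_{\Delta_nN}^2&=4S,\notag\\
\sum_{n\ge0}r_{\Delta_nN}^2&=1+\sum_{n\ge1}R_n^2 .
\end{align}
With $S<\delta/3$, the first line gives $r_{\Delta N}^2<4/3$.
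Subtracting $\delta$ times the second line from the first gives
\begin{equation}
R^2+\frac{M_{\Delta^*}-M_\Delta}{M_\Delta-M_N}\,r_{\Delta^*N}^2<\frac13 .
\end{equation}
A strong $\pi NN^*$ coupling thus limits the $\pi N\Delta^*$ coupling.

The proof also shows where the instanton is special.
Consider a general breathing soliton with $H=p_\sigma^2/2+\vec I^{\,2}/(2\Lambda(\sigma))+U(\sigma)$ and a pion coupling $g(\sigma)D^{ai}$.
The same steps give $S=\braket{g'^2}/(2\braket g^2)$ and, for $\delta<\omega$, $\delta\ge3/(2\braket\Lambda)$.
Therefore
\begin{equation}
S\le\eta\,\frac{\delta}{3},\qquad
\eta=\frac{\braket\Lambda\braket{g'^2}}{\braket g^2}.
\label{eta}
\end{equation}
For the instanton $\sigma=\sqrt{2M_0}\,\rho$, $\Lambda=\sigma^2/4$ and $g\propto\sigma^2$, so that $\eta=1$ for any wave function.

\subsection{\label{saturation}Optimality and saturation}

To see that Eq.~(\ref{main}) cannot be improved, we let $Z$ decouple and take the Davidson potentials~\cite{Davidson,Rowe}
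\begin{equation}
U=\alpha\rho^2+\frac{\beta}{\rho^2},\qquad\alpha,\beta>0 .
\label{Dav}
\end{equation}
They have $\omega=2\sqrt{\alpha/M_0}$.
With $s=M_0\omega\rho^2$ and $\nu_l^2=(l+1)^2+4M_0\beta$, the wave functions and energies are
\begin{align}
\psi_{nl}&\propto(-1)^n s^{(\nu_l-1)/2}e^{-s/2}L_n^{\nu_l}(s),\notag\\
E_{nl}&=\omega\left(n+\frac{\nu_l+1}{2}\right).
\label{wf}
\end{align}
From $\nu_3-\nu_1=2x$ and $\nu_3^2-\nu_1^2=12$ we find
\begin{equation}
\nu_1=\frac3x-x,\qquad\nu_3=\frac3x+x,
\label{nu}
\end{equation}
and $x$ takes every value in $(0,1)$ as $\beta$ varies.

In the nucleon both the mean and the variance of $s$ equal $\nu_1+1$, and $(s-\nu_1-1)\ket N$ is proportional to $\ket{N^*}$.
The Roper resonance therefore exhausts the sum, with
\begin{equation}
R^2=\frac{1}{\nu_1+1}=\frac{x}{3+x(1-x)},\quad
\frac S\delta=\frac{1}{3+x(1-x)} .
\label{Rx}
\end{equation}
The value $4/13$ is attained at $x=1/2$, and $1/3$ is approached for $x\to0$ and $x\to1$.
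Both constants in Eq.~(\ref{main}) are thus optimal.
Moreover, for each $x$ the bound (\ref{Rbound}) exceeds an attained value by at most the factor $\sqrt{13/12}=1.04$.

The potential (\ref{U0}) is the member with $\nu_1=2\sqrt{1+N_c^2/5}$, for which Eq.~(\ref{Rx}) reduces to Eq.~(\ref{FHratio}).
At $N_c=3$ it has $x=0.735$ and $S/\delta=0.313$.

Next we bound the strength that the Roper resonance can lose to higher states.
Let us add a smooth function $W(\rho)$ to Eq.~(\ref{Dav}) and write $\bar\omega^2=4\alpha/M_0$.
For the motion in $y$ one has $[H,\rho^2]=-(2+\rho\partial_\rho)/M_0$, and hence
\begin{align}
[H,[H,\rho^2]]&=\frac{2U+\rho U'-2H}{M_0}
=\bar\omega^2\rho^2+\frac{V-2H}{M_0},\notag\\
V&=2W+\rho W' .
\end{align}
Between the exact states $N$ and $N_n$ with $n\ge1$ this becomes
\begin{equation}
(\omega_n^2-\bar\omega^2)R_n=S\braket{N_n|V|N}.
\end{equation}
Suppose that $\delta<\omega$ and $\omega_2>\bar\omega$.
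The function $t/(t^2-\bar\omega^2)^2$ decreases for $t>\bar\omega$.
Completeness and $S<\delta/3$ then give
\begin{equation}
\frac1S\sum_{n\ge2}\omega_nR_n^2\le\epsilon\equiv
\frac{\delta\,\omega_2\left(\braket{V^2}-\braket V^2\right)}{3(\omega_2^2-\bar\omega^2)^2}.
\end{equation}
We arrive at a two-sided bound for the Roper coupling itself,
\begin{equation}
\frac{4}{13}(1-\epsilon)\,x\le R^2<\frac x3 .
\label{twosided}
\end{equation}
No expansion in $W$ has been made.
For a small $W$ we have $\omega_2\simeq2\bar\omega$, and $\epsilon$ is of second order.
A correction to the potential in general shifts Eq.~(\ref{FHratio}) at first order, while $R/\sqrt x$ stays between $0.55$ and $0.58$ to that order.

\subsection{\label{super}Superconvergence}

The number $1/3$ has a meaning outside the holographic model.
Let $Q^a$ be the matrix of axial couplings for the emission of a massless pion along the third axis, normalized to $g_A\sigma^3\tau^a/2$ in the nucleon.
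Weinberg~\cite{Weinberg} showed that, if the forward amplitudes with isospin two in the $t$ channel are superconvergent and saturated by one-particle states, the mass matrix satisfies
\begin{equation}
[Q^a,[M^2,Q^b]]\propto\delta^{ab}.
\label{W}
\end{equation}
For a heavy soliton the mass splittings are small compared with the mass, and $M^2$ can be replaced by $M$.

In the present model Eq.~(\ref{Lint}) gives
\begin{equation}
Q^a=-\frac{M_0}{\pi}\rho^2e^a,\qquad e^a=D^{a3},
\end{equation}
where $\vec e$ is a unit vector.
The double commutator with $H$ is $\partial_IQ^a\partial_IQ^b/(2M_0)$, with $\partial_I=\partial/\partial y_I$.
The radial derivative contributes $4\rho^2e^ae^b$ to $\partial_I(\rho^2e^a)\,\partial_I(\rho^2e^b)$.
An isorotation by a small angle $\theta$ moves $y$ by the distance $\rho\theta/2$, so the angular derivatives contribute $4\rho^2(\delta^{ab}-e^ae^b)$.
The two add up to
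\begin{equation}
[Q^a,[H,Q^b]]=\frac{2M_0}{\pi^2}\rho^2\,\delta^{ab}.
\label{Wexact}
\end{equation}
The collective states thus satisfy Weinberg's condition by themselves, for any potential.
The isospin-two part produced by the rotation is canceled exactly by the breathing motion.
We do not claim his other relation, $[Q^a,Q^b]=i\epsilon^{abc}I^c$, whose right hand side is of relative order $1/N_c^2$ and is not reproduced by the leading coupling.

Conversely, let us assume Eq.~(\ref{W}) for an arbitrary hedgehog soliton at large $N_c$.
We denote its moment of inertia by $\Lambda$ and its normal modes in the isorotating frame by $b_m$, with frequencies $\Omega_m$.
Sums over $m$ include the continuum.
Then
\begin{align}
M&=M_{cl}+\frac{\vec I^{\,2}}{2\Lambda}+\sum_m\Omega_mb_m^\dagger b_m+\cdots,\\
Q^a&=-\frac32g_AD^{ac}\Big[\delta^{c3}+\sum_m(w^c_mb_m+{\rm h.c.})+\cdots\Big],\notag
\end{align}
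with $g_A,\Lambda=O(N_c)$ and $w_m=O(N_c^{-1/2})$.
The displayed terms contribute at order $N_c$ to the double commutator, while the omitted anharmonic and Coriolis terms contribute at most at order $N_c^{1/2}$.
The leading result is $(3g_A/2)^2D^{ac}D^{bd}T^{cd}$, where
\begin{equation}
T^{cd}=\frac{\delta^{cd}-\delta^{c3}\delta^{d3}}{\Lambda}
+2\sum_m\Omega_m{\rm Re}\,(w_m^cw_m^{d*}).
\end{equation}
Equation~(\ref{W}) requires $2T^{33}=T^{11}+T^{22}$.
With $\delta=3/(2\Lambda)$, this is
\begin{equation}
\sum_m\Omega_m\left(|w^3_m|^2-\frac{|w^1_m|^2+|w_m^2|^2}{2}\right)=\frac\delta3 .
\label{largeN}
\end{equation}

A breathing mode is invariant under combined rotations in space and isospace.
It has $w^1=w^2=0$ and $|w^3|=|R_n|$, so these modes contribute exactly $S$ to Eq.~(\ref{largeN}).
Hence $S=\delta/3$ at large $N_c$ in any soliton theory that obeys Eq.~(\ref{W}) and in which the remaining modes give no net contribution.
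For QCD these two conditions are hypotheses.
They were not used in deriving Eq.~(\ref{main}).

%====================================================
\section{\label{decay}Decay properties of the radial excitations}
%====================================================

We now identify $\Delta^*$ with $\Delta(1600)$ and take $M_N=939$ MeV, $m_\pi=138$ MeV, $f_\pi=92.4$ MeV and $g_A=1.27$.
The Breit-Wigner masses of $\Delta$, $N^*$ and $\Delta^*$ are $1232$, $1440$ and $1570$ MeV, and the pole masses of the first two are $1210$ and $1370$ MeV~\cite{PDG}.
The two definitions give $x=0.585$ and $x=0.629$, respectively.
The branching fractions are
\begin{align}
N^*:&\quad N\pi\ \ 55\text{--}75\,\%,\quad\Delta\pi\ \ 6\text{--}27\,\%,\notag\\
\Delta^*:&\quad N\pi\ \ 8\text{--}24\,\%,\quad\Delta\pi\ \ 58\text{--}82\,\%.
\label{BR}
\end{align}

\subsection{Axial couplings}

For the potentials (\ref{Dav}), which include the leading holographic one, all couplings can be found in closed form.
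For two states $(n,\nu)$ and $(n',\nu')$ we put $d=(\nu'-\nu)/2$ and $\gamma=(\nu+\nu')/2+1$.
The matrix element of $s$ is an integral of two Laguerre polynomials with the weight $s^\gamma e^{-s}$.
We expand both by
\begin{equation}
L_n^\nu=\sum_{j=0}^n\frac{(\nu-\gamma)_{n-j}}{(n-j)!}L_j^\gamma ,
\end{equation}
where $(a)_m=a(a+1)\cdots(a+m-1)$.
The orthogonality of the $L_j^\gamma$ then gives
\begin{align}
&\braket{n'\nu'|s|n\nu}
=(-1)^{n+n'}\sqrt{\frac{n!\,n'!}{\Gamma(n+\nu+1)\Gamma(n'+\nu'+1)}}\notag\\
&\times\sum_{j=0}^{\min(n,n')}
\frac{(-1-d)_{n-j}\,(d-1)_{n'-j}\,\Gamma(\gamma+j+1)}{(n-j)!\,(n'-j)!\,j!}.
\label{general}
\end{align}
Dividing by $\nu_1+1$ yields $r_{B'B}$.

For equal spins $d=0$, and only $|n-n'|\le1$ is allowed.
In particular, the second radial excitation of the nucleon does not couple to $N\pi$.
Between the nucleon and $\Delta$ towers $d=x$.
The lowest couplings are
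\begin{align}
r_{\Delta N}&=\frac{\Gamma(2+3/x)}{(\nu_1+1)\sqrt{\Gamma(\nu_1+1)\Gamma(\nu_3+1)}},\notag\\
r_{\Delta N^*}&=(1+x)\,R\,r_{\Delta N},\notag\\
r_{\Delta^*N}&=\frac{1-x}{\sqrt{\nu_3+1}}\,r_{\Delta N},\qquad
r_{\Delta^*\Delta}=\frac{\sqrt{\nu_3+1}}{\nu_1+1}.
\label{couplings}
\end{align}
By Eq.~(\ref{nu}) they depend only on the mass ratio $x$.
At $N_c=3$ their values, in this order, are $1.10$, $0.92$, $0.12$ and $0.55$.

For $N_c\to\infty$ one has $x\to0$, and the four couplings $R$, $r_{\Delta N^*}$, $r_{\Delta^*N}$ and $r_{\Delta^*\Delta}$ become equal at the leading order.
The factors $1\pm x$ arise because the rotation stretches the instanton.
They are formally $1/N_c$ corrections, but they are large for the physical masses.

\subsection{Decay widths}

For $|J-J'|\le1$, the sum of $|\braket{J'|D^{ai}|J}|^2$ over $a$, $i$ and the final spin and isospin states is $(2J'+1)/(2J+1)$.
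The dipole in Eq.~(\ref{Lint}) has the radial matrix element $(3g_A/2f_\pi)\,r_{B'B}D^{ai}$.
For a pion of momentum $q$, the phase space gives $q/(2\pi)$ and the angular average gives $q^2/3$.
Thus
\begin{equation}
\Gamma_{B\to B'\pi}=\frac{2J'+1}{2J+1}\,\frac{3g_A^2}{8\pi f_\pi^2}\,r_{B'B}^2\,q^3 .
\label{width}
\end{equation}
For the potential (\ref{U0}) at large $N_c$ and with massless pions, $q=\omega=\sqrt{2/3}$ in both Roper channels.
The total width is then $\omega^2\braket{\rho^2}=18\pi\sqrt{6/5}\,M_{KK}/\lambda$, so the resonance is narrow in the limit where the model is derived.
Below we use the physical values of $q$.

Equation~(\ref{width}) differs from the treatment of Ref.~\cite{FH} in two respects.
First, it has no form factor, because the amplitude is the residue of the pion pole, which lies at zero invariant momentum transfer in the chiral limit.
Second, it is summed over the pion charges.
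Equation~(42) of the arXiv version of Ref.~\cite{FH} is the rate into $p\pi^0$, which is one third of the $N\pi$ width.
With this factor, the width of $64$ MeV found there becomes about $190$ MeV, and the empirical coupling $0.77$ becomes $0.44$.
The latter agrees with the value $0.47\pm0.04$ of Ref.~\cite{GMY}.
The ratio (\ref{FHratio}), $R=0.48$, therefore lies above the data and not below them.

At the pole, the partial width of $90$--$140$ MeV adopted in Ref.~\cite{FH} and the bound (\ref{Rbound}) give
\begin{equation}
R_{\rm exp}=0.31\text{--}0.39,\qquad R<0.46 .
\end{equation}
With the Breit-Wigner mass, a total width of $350$ MeV and a branching fraction of $65\,\%$, they give
\begin{equation}
R_{\rm exp}\simeq0.40,\qquad R<0.44 .
\end{equation}
The data respect the bound in both cases.
The value $0.48$ does not, so no potential that reproduces either set of masses can give the ratio $1:2.08$.
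For the central values, the observed Roper resonance supplies between $60\,\%$ (pole) and $90\,\%$ (Breit-Wigner) of the sum (\ref{main}).

\begin{table}[t]
\caption{\label{tab}Couplings and ratios of widths from Eqs.~(\ref{Rx}), (\ref{couplings}) and (\ref{width}), with $q$ from the Breit-Wigner masses.
The columns use the leading large-$N_c$ couplings, those of the potential (\ref{U0}) at $N_c=3$, and those for the observed $x$.
The empirical $r_{\Delta N}$ corresponds to $\Gamma_\Delta=117$ MeV, and the ranges follow from the end points in Eq.~(\ref{BR}).}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $x\to0$ & $0.735$ & $0.585$ & Exp.\\
\hline
$R$ & -- & 0.48 & 0.42 & 0.40\\
$r_{\Delta N}$ & 1 & 1.10 & 1.07 & 0.94\\
$N^*$: $\Gamma_{\Delta\pi}/\Gamma_{N\pi}$ & 0.10 & 0.35 & 0.28 & 0.08--0.49\\
$\Delta^*$: $\Gamma_{N\pi}/\Gamma_{\Delta\pi}$ & 2.9 & 0.14 & 0.39 & 0.10--0.41\\
\end{tabular}
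\end{ruledtabular}
\end{table}

The other channels are shown in Table~\ref{tab}.
The most sensitive one is the decay of $\Delta(1600)$.
With equal couplings, the phase space would make $N\pi$ about three times more frequent than $\Delta\pi$, contrary to the observation.
The factor $(1-x)^2$ reverses the order and brings the ratio into the experimental range, without a fit to any width.
The ratio for the Roper resonance is raised by a factor of three to four, which the present data allow but do not establish.
These numbers neglect recoil corrections to the amplitudes and the width of the final $\Delta$.

%====================================================
\section{\label{summary}Discussions and summary}
%====================================================

We have shown that the axial strength of the breathing excitations of an instanton baryon is fixed by the $\Delta$-nucleon mass splitting, within the optimal limits $4/13$ and $1/3$ of Eq.~(\ref{main}).
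This gives the upper bound (\ref{Rbound}) on the Roper coupling for an arbitrary potential, and the two-sided bound (\ref{twosided}) in terms of the deviation from the solvable form.
The ratio of Ref.~\cite{FH} is one point on the curve (\ref{Rx}).
Behind these results is the flat metric of the instanton moduli space, which makes rotation and breathing cancel in the isospin-two channel.

The bounds are exact for the Hamiltonian (\ref{H}) and the coupling (\ref{gA}), but they are not theorems of QCD.
At finite $\lambda$ the kinetic term and the coupling are corrected as well as the potential.
Corrections that depend only on the size enter the upper bound through the factor $\eta$ of Eq.~(\ref{eta}), which we have not computed beyond the leading order.
Meson loops and the direct $N\pi\pi$ channel are not included, and the large physical widths make the comparison with the data approximate.

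Within this scope, the sum rule separates what can be adjusted from what cannot.
The part of the sum not supplied by the Roper resonance cannot be removed by a better potential.
It must be found in higher $1/2^+$ states, or else be attributed to the effects just listed.
Since Eq.~(\ref{main}) contains only masses and ratios of axial couplings, it can be tested in other soliton models and in lattice QCD, particularly at quark masses or values of $N_c$ for which the resonances are easier to isolate.

\end{document}
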